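\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Curvature integral and volume ratio]{Curvature integral and volume ratio for non-negative sectional curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two estimates of Y.~Jiang and N.~Li.

(1) If $M^n$ is complete and non-compact, with non-negative sectional curvature and asymptotic volume ratio $v(M)$, then every ball satisfies
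\[
R^{2-n}\int_{B(p,R)}\Scal\le C(n)(1-v(M)).
\]

(2) If $M^n$ is complete with sectional curvature $\ge1$, then
\[
\int_M(\Scal-n(n-1))\le C(n)\Big(1-\frac{\vol M}{\vol S^n}\Big).
\]
The main step is an integration by parts with two squared distance functions whose gradients are almost opposite. There is no induction on dimension. An appendix derives from the same formula the case of Petrunin's bound that we use.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound on sectional curvature gives an upper bound on the integral of scalar curvature. This was proved by Petrunin, and extended to spaces with boundary and singularities by N.~Li \cite{Li}. For non-negative curvature the statement is as follows. Throughout, $M$ is connected, has no boundary, and has dimension $n\ge2$.

\begin{thm}[Petrunin \cite{Pet09}]\label{thm:Pet}
If $M^n$ is complete with $\sec\ge0$, then for all $p\in M$ and $R>0$,
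\[
R^{2-n}\int_{B(p,R)}\Scal\le C(n).
\]
\end{thm}

Let $\omega_n$ be the volume of the unit ball of $\bR^n$, and let
\[
v(M)=\lim_{R\to\infty}\frac{\vol B(p,R)}{\omega_nR^n}
\]
be the asymptotic volume ratio. Jiang and Li showed that Petrunin's bound improves linearly as $v(M)\to1$. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[Jiang--Li \cite{JL}]\label{thm:main}
If $M^n$ is complete and non-compact with $\sec\ge0$, then for all $p\in M$ and $R>0$,
\begin{equation}
R^{2-n}\int_{B(p,R)}\Scal\le C(n)(1-v(M)).
\end{equation}
\end{thm}

The same argument gives their estimate for positive curvature. It also gives, in every dimension, the local estimate that they proved in dimensions 2 and 3.

\begin{thm}[Jiang--Li \cite{JL}]\label{thm:sphere}
Let $n\ge3$, let $\Sigma^{n-1}$ be a complete connected Riemannian manifold with $\sec\ge1$, and put $v=\vol\Sigma/\vol S^{n-1}$. Then
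\begin{equation}
\int_\Sigma\big(\Scal-(n-1)(n-2)\big)\le C(n)(1-v).
\end{equation}
\end{thm}

\begin{thm}\label{thm:local}
If $M^n$ is complete with $\sec\ge0$, then for all $p\in M$ and $R>0$,
\begin{equation}
R^{2-n}\int_{B(p,R)}\Scal\le C(n)\Big(1-\frac{\vol B(p,2R)}{\omega_n(2R)^n}\Big).
\end{equation}
\end{thm}

In view of Theorem \ref{thm:Pet}, the content of these theorems is the case of volume ratio close to 1. We know of three earlier proofs of Theorem \ref{thm:main} in that case. Jiang and Li \cite{JL} make the strainer theory of \cite{BGP} quantitative, construct strictly concave functions, and argue by induction on dimension through their level sets. Hu \cite{Hu} constructs almost isometric coordinates from Busemann functions, and compares $\Scal$ with the linearized curvature of a corrected metric perturbation. Xu \cite{Xu2} uses harmonic coordinates, their level surfaces and a summation over scales. The last two proofs give more than ours. Hu finds the sharp first order coefficient, and Xu needs only $\Ric\ge0$. For $n\ge3$, Theorem \ref{thm:local} also follows from \cite[Theorem 1.2]{Xu2} and Theorem \ref{thm:Pet}.

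\medskip
\textbf{About the proof}

Let $u$ and $w$ be half the squared distances from two points. Ignoring smoothness, we have $\Hess u\le g$ and $\Hess w\le g$. Put $A=g-\Hess u$. The tensor $T=(\tr A)g-A$ is non-negative and its divergence is $\Ric(\nabla u,\cdot)$. Therefore
\begin{equation}\label{eq:idea}
-\Ric(\nabla u,\nabla w)\le (n-1)(n-\Delta u)-\dv(T\nabla w).
\end{equation}
Since $|T|\le C(n-\Delta u)$, the integral of the right side against a cutoff is bounded by the mass of $n-\Delta u$. This mass is bounded linearly by the volume deficit. Where $\nabla w$ is close to $-\nabla u$, the left side is close to $\Ric(\nabla u,\nabla u)$. Summing over the $n$ pairs of a strainer, we get at least $\frac12\Scal$ on the left.

Thus the factor $1-v(M)$ comes from $n-\Delta u$, and the strainer only needs a fixed accuracy $\eps(n)$. This is why no coordinates, bi-Lipschitz maps or level sets appear.

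Inequality \eqref{eq:idea} is a polarized form of Bochner's formula, and $T$ is the first Newton tensor of $A$, compare Reilly \cite{Re}. Bochner's formula for a single semiconcave function is used for curvature integrals in \cite{Pet09,LP}. Xu \cite{Xu1} tests the Hessian comparison against other non-negative tensors, such as $\frac12\Scal\cdot g-\Ric$. From \cite{JL} we keep the use of a strainer, of Greene--Wu smoothing, and of the cone over $\Sigma$.

\begin{remark}
As in \cite{JL}, Theorem \ref{thm:Pet} is used only when the volume ratio is bounded away from 1. The appendix proves it using \eqref{eq:idea}, again without induction on dimension. A reader who accepts \cite{Pet09} can skip the appendix.
\end{remark}

Section 2 lists the standard facts we need, and Section 3 constructs the strainer. Section 4 proves a technical theorem and deduces Theorems \ref{thm:main} and \ref{thm:local}. Section 5 proves Theorem \ref{thm:sphere}.

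\section{Preliminaries}

In Sections 2--4, $M^n$ is complete with $\sec\ge0$ and $p\in M$ is fixed. We write $|xy|$ for the distance. The letter $C$ denotes positive constants depending only on $n$.

\subsection{Comparison and volume ratio}
Let $\Omega_x$ be the set of $\xi\in T_xM$ for which the geodesic $\exp_x(t\xi)$, $0\le t\le1$, is minimizing. Toponogov's theorem says that
\begin{equation}\label{eq:Top}
|\exp_x(\xi)\exp_x(\eta)|\le|\xi-\eta|\qquad\text{for }\xi,\eta\in\Omega_x.
\end{equation}
It also says that $u_a(x)=\frac12|ax|^2$ is $1$-concave, that is, $u_a(\gamma(t))-t^2/2$ is concave for every unit speed geodesic $\gamma$. Put
\[
\log_xa=\{\xi\in\Omega_x:\exp_x\xi=a\}.
\]
Off the cut locus of $a$, hence almost everywhere, $\log_xa=\{-\nabla u_a(x)\}$.

The \emph{volume deficit} of a ball is $D(x,r)=\omega_nr^n-\vol B(x,r)$. By the Bishop--Gromov theorem,
\begin{equation}\label{eq:BG}
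0\le D(x,r)\le\omega_nr^n(1-v(M)).
\end{equation}

\subsection{Smoothing squared distance functions}
By Greene and Wu \cite{GW73,GW79}, on a relatively compact open set a $1$-concave function is a uniform limit of smooth functions with $\Hess\le\lambda_kg$, where $\lambda_k\to1$. Let $a\in B(p,2)$. After dividing by $\lambda_k$, we get smooth functions $u_{a,k}$ on $B(p,7)$ such that
\[
\Hess u_{a,k}\le g,\qquad u_{a,k}\to u_a\ \text{ uniformly}.
\]
The gradients then converge in the usual sense.

\begin{lem}\label{lem:smooth}
The gradients $\nabla u_{a,k}$ are uniformly bounded on $\overline{B(p,6)}$. If $x_k\to x$ in this ball, every limit point of $\nabla u_{a,k}(x_k)$ lies in the convex hull of $-\log_xa$. In particular $\nabla u_{a,k}\to\nabla u_a$ almost everywhere.
\end{lem}

\begin{proof}
For $|\zeta|\le\frac12$ we have
\[
u_{a,k}(\exp_{x_k}\zeta)-u_{a,k}(x_k)\le\ip{\nabla u_{a,k}(x_k)}{\zeta}+\tfrac12|\zeta|^2.
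\]
Taking $\zeta$ opposite to the gradient gives the bound. A limit point $P$ satisfies the same inequality for $u_a$ at $x$. By the first variation formula, $\ip P\zeta\ge\min_{\xi\in\log_xa}\ip{-\xi}{\zeta}$ for all $\zeta$. So no hyperplane strictly separates $P$ from the compact set $-\log_xa$.
\end{proof}

\section{Volume ratio and $(n,\eps)$ strainer}

We use a normalized version of the strainers of \cite{BGP}.

\begin{defn}
Let $0<\eps<\frac1{10}$. The pairs $\{(a_i,b_i)\}_{i=1}^m$ form an \emph{$(m,\eps)$ strainer} at $p$ if the mutual distances of the points $p,a_i,b_i$ differ by less than $\eps$ from those of the points $0,e_i,-e_i$ of $\bR^m$.
\end{defn}

\begin{lem}\label{lem:frame}
Let $\{(a_i,b_i)\}_{i=1}^m$ be an $(m,\eps)$ strainer at $p$. For all $x\in B(p,\eps)$, $\xi_i\in\log_xa_i$ and $\eta_i\in\log_xb_i$,
\begin{equation}\label{eq:frame}
|\xi_i+\eta_i|\le C\sqrt\eps,\qquad|\ip{\xi_i}{\xi_j}-\delta_{ij}|\le C\sqrt\eps.
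\end{equation}
\end{lem}

\begin{proof}
All these vectors have length within $2\eps$ of $1$. By \eqref{eq:Top}, $|\xi_i-\eta_i|\ge2-\eps$, so $|\xi_i+\eta_i|^2\le C\eps$. For $i\ne j$, \eqref{eq:Top} shows that $|\xi_i-\xi_j|$ and $|\xi_i-\eta_j|$ are at least $\sqrt2-\eps$. Hence $\ip{\xi_i}{\xi_j}\le C\eps$ and $\ip{\xi_i}{\eta_j}\le C\eps$. Finally,
\[
-\ip{\xi_i}{\xi_j}=\ip{\xi_i}{\eta_j}-\ip{\xi_i}{\xi_j+\eta_j}\le C\sqrt\eps.\qedhere
\]
\end{proof}

Both parts of the next lemma are known, see \cite[Lemma 2.1]{Xu2} for (1) and compare \cite{BGP} for (2). One volume count proves them together.

\begin{lem}\label{lem:volume}
{\rm(1)} If $a\in B(p,2)$, then $D(a,4)\le D(p,6)$.

{\rm(2)} If $D(p,6)<\omega_n(\eps/4)^n$, then $p$ has an $(n,\eps)$ strainer.
\end{lem}

\begin{proof}
The map $\exp_p$ takes $\Omega_p\cap B(0,6)$ onto $B(p,6)$, and by \eqref{eq:Top} it does not increase volume there. Apply this to the complement of an open set $E\subset B(0,6)$. We get
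\begin{equation}\label{eq:count}
\vol\exp_p(E\cap\Omega_p)\ge\vol E-D(p,6).
\end{equation}

(1) Take $E=B(\xi,4)$ with $\xi\in\log_pa$. By \eqref{eq:Top}, $\exp_p(E\cap\Omega_p)\subset B(a,4)$.

(2) Put $\tau=\eps/4$ and identify $T_pM$ with $\bR^n$. By \eqref{eq:count}, each ball $B(\pm e_i,\tau)$ meets $\Omega_p$. Choose one vector in each intersection, and let $a_i,b_i$ be their images. Let $\xi,\eta$ be two of the chosen vectors and put $s=|\exp_p(\xi)\exp_p(\eta)|$. Since $s\le|\xi-\eta|$, it suffices to show that $|\xi-\eta|<s+2\tau$.

Otherwise $B(\xi,s+\tau)$ and $B(\eta,\tau)$ are disjoint balls in $B(0,6)$. Let $E$ be their union. By \eqref{eq:Top}, $\exp_p(E\cap\Omega_p)\subset B(\exp_p\xi,s+\tau)$. So \eqref{eq:count} gives
\[
\omega_n(s+\tau)^n\ge\omega_n(s+\tau)^n+\omega_n\tau^n-D(p,6),
\]
contrary to the assumption.
\end{proof}

\section{Curvature integral, volume deficit, non-negative curvature}

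\begin{thm}\label{thm:technical}
There are $r_0,\delta_0>0$, depending only on $n$, such that $D(p,6)<\delta_0$ implies
\begin{equation}\label{eq:technical}
\int_{B(p,r_0)}\Scal\le C\,D(p,6).
\end{equation}
\end{thm}

The proof rests on the integrated form of \eqref{eq:idea}.

\begin{prop}\label{prop:key}
Let $a,b\in B(p,2)$, and let $\varphi\ge0$ be a Lipschitz function supported in $B(p,1)$. Then
\[
-\int\varphi\,\Ric(\nabla u_a,\nabla u_b)\le C\,\big\|\varphi+|\nabla\varphi|\big\|_\infty\,D(a,4).
\]
\end{prop}

\begin{proof}
Let $u=u_{a,k}$ and $w=u_{b,k}$, and put
\[
A=g-\Hess u,\qquad T=(\tr A)g-A.
\]
Since $A\ge0$, we have $0\le T\le(\tr A)g$. Since $\Hess w\le g$, it follows that
\[
\ip T{\Hess w}\le\tr T=(n-1)\tr A.
\]
We have $\tr A=n-\Delta u$, so the Ricci identity $\dv\Hess u=d\Delta u+\Ric(\nabla u,\cdot)$ becomes $\dv T=\Ric(\nabla u,\cdot)$. Integrating $\dv(\varphi\,T\nabla w)$, we obtain
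\begin{equation}\label{eq:parts}
\begin{split}
-\int\varphi\,\Ric(\nabla u,\nabla w)&=\int\big(\varphi\ip T{\Hess w}+T(\nabla\varphi,\nabla w)\big)\\
&\le\int\big((n-1)\varphi+|\nabla\varphi||\nabla w|\big)(n-\Delta u).
\end{split}
\end{equation}

It remains to bound the mass of $n-\Delta u\ge0$. The function $\psi(x)=\max\{4-|ax|,0\}$ is at least $1$ on $B(p,1)$, so
\[
\int_{B(p,1)}(n-\Delta u)\le\int\psi\,(n-\Delta u)=\int\big(n\psi+\ip{\nabla\psi}{\nabla u}\big).
\]
Almost everywhere on $B(a,4)$ we have $\ip{\nabla\psi}{\nabla u_a}=\psi-4$. Also
\[
\int\psi=\int_0^4\vol B(a,t)\,dt\le\frac{4^{n+1}\omega_n}{n+1}.
\]
Hence, by Lemma \ref{lem:smooth} and dominated convergence,
\begin{equation}\label{eq:mass}
\limsup_{k\to\infty}\int_{B(p,1)}(n-\Delta u_{a,k})\le(n+1)\int\psi-4\vol B(a,4)\le4D(a,4).
\end{equation}
Lemma \ref{lem:smooth} also gives $|\nabla w|\le4$ on $B(p,1)$ for large $k$. Now let $k\to\infty$ in \eqref{eq:parts}.
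\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:technical}}]
Consider an $(n,\eps)$ strainer at $p$ and vectors $\xi_i,\eta_i$ as in Lemma \ref{lem:frame}. The operator $\sum_i\xi_i\otimes\xi_i$ has the same eigenvalues as the Gram matrix of the $\xi_i$, so they are at least $1-C\sqrt\eps$. Since $0\le\Ric\le\Scal\cdot g$,
\[
-\sum_i\Ric(\xi_i,\eta_i)=\sum_i\Ric(\xi_i,\xi_i)-\sum_i\Ric(\xi_i,\xi_i+\eta_i)\ge(1-C\sqrt\eps)\Scal.
\]
Fix $\eps=\eps(n)$ so that the last factor is at least $\frac12$. Then
\begin{equation}\label{eq:pointwise}
\Scal\le-2\sum_{i=1}^n\Ric(\nabla u_{a_i},\nabla u_{b_i})\qquad\text{a.e. on }B(p,\eps).
\end{equation}
Put $\delta_0=\omega_n(\eps/4)^n$ and $r_0=\eps/2$. If $D(p,6)<\delta_0$, such a strainer exists by Lemma \ref{lem:volume}(2). Multiply \eqref{eq:pointwise} by $\varphi(x)=\max\{2-|px|/r_0,0\}$ and integrate. Proposition \ref{prop:key} and Lemma \ref{lem:volume}(1) give
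\[
\int_{B(p,r_0)}\Scal\le\int\varphi\Scal\le C\sum_{i=1}^nD(a_i,4)\le C\,D(p,6).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:local}}]
If $D(p,6)\ge\delta_0$, then \eqref{eq:technical} holds by Theorem \ref{thm:Pet}. So it holds at every point of $M$, with no assumption on the deficit.

Both theorems are invariant under scaling. For Theorem \ref{thm:main}, scale so that $R=r_0$ and combine \eqref{eq:technical} with \eqref{eq:BG}.

For Theorem \ref{thm:local}, scale so that $R=6$. By Bishop--Gromov, $B(p,6)$ is covered by at most $C$ balls $B(x,r_0)$ with $x\in B(p,6)$. Lemma \ref{lem:volume}(1), with the radii $2,4,6$ replaced by $6,6,12$ and the same proof, gives $D(x,6)\le D(p,12)$. Now sum \eqref{eq:technical} over these balls.
\end{proof}

\section{Curvature integral, volume deficit, cone over $\Sigma$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sphere}}]
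Put $S=\Scal_\Sigma-(n-1)(n-2)\ge0$. The diameter of $\Sigma$ is at most $\pi$, so $\int_\Sigma S\le C$ by Theorem \ref{thm:Pet}. We may therefore assume that $6^n\omega_n(1-v)<\delta_0$.

The cone $C(\Sigma)$, with metric $dt^2+t^2g_\Sigma$, is an Alexandrov space of curvature $\ge0$. So the theorems of Toponogov and Bishop--Gromov hold in it \cite[Chapter 10]{BBI}. Its asymptotic volume ratio is $v$. Away from the apex it is smooth, with scalar curvature $t^{-2}S$.

Take $p=(20,y)$ with $y\in\Sigma$. The proof of Theorem \ref{thm:technical} uses only these two comparison theorems and the smoothness of $B(p,10)$, so it applies at $p$. By \eqref{eq:BG}, $D(p,6)\le6^n\omega_n(1-v)<\delta_0$. The ball $B(p,r_0)$ contains $(20,20+r_0/2)\times B(y,r_0/40)$. Hence
\[
\frac{r_0}2\int_{B(y,r_0/40)}S\le\int_{B(p,r_0)}\Scal\le C(1-v).
\]
Finally, $\Sigma$ is covered by at most $C$ balls of radius $r_0/40$.
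\end{proof}

\section{Appendix: Petrunin's bound}

We prove Theorem \ref{thm:Pet}. The plan is to treat points with an $(n-2,\eps)$ strainer first, and then to show that the other points are negligible. Applying Gauss--Bonnet to two dimensional fibers goes back to Perelman, see \cite{Pet03}. The use of gradients that make obtuse angles is taken from the corner surfaces of \cite{Pet09}. We need two more classical facts.

\begin{itemize}
\item[(a)] (\cite[Section 10]{BGP}, see also \cite{LN}.) In a finite dimensional Alexandrov space, the points whose tangent cone does not split off $\bR^m$ form a set of Hausdorff dimension at most $m-1$.
\item[(b)] (Fiala \cite{Fi}, Hartman \cite{Ha}, see \cite[Section 2]{BC}.) On a complete, connected, non-compact oriented surface with Gauss curvature $K$,
\[
\int_0^s\Big(\int_{B(x,t)}K\Big)dt\le2\pi s.
\]
\end{itemize}
Fact (b) is their bound $\int_0^s(2\pi\chi(B(x,t))-\int_{B(x,t)}K)\,dt$ for the length of a distance circle, together with $\chi\le1$.

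\begin{lem}\label{lem:surface}
Let $F$ be an oriented surface without boundary, possibly incomplete, in which the closed ball of radius $2\rho$ about $x$ is compact. Then
\[
\int_{B(x,\rho)}K_+\le8\pi+2\int_{B(x,2\rho)}K_-.
\]
\end{lem}

\begin{proof}
We may assume that $F$ is connected. If $s<2\rho$ and $\overline{B(x,s)}\ne F$, delete a point outside this ball and enlarge the metric outside the ball to a complete one. So the inequality in (b) holds for such $s$. If $\overline{B(x,s)}=F$, then $F$ is closed and $\int_FK\le4\pi$ by Gauss--Bonnet. Thus
\[
\rho\int_{B(x,\rho)}K_+-2\rho\int_{B(x,2\rho)}K_-\le\int_0^{2\rho}\Big(\int_{B(x,t)}K\Big)dt\le8\pi\rho.\qedhere
\]
\end{proof}

Passing to a double cover, we may assume that $M$ is oriented. For $n=2$, Theorem \ref{thm:Pet} follows from Lemma \ref{lem:surface}. From now on $m=n-2\ge1$.

\begin{prop}\label{prop:codim2}
There are $\eps,r>0$, depending only on $n$, such that if $p$ has an $(n-2,\eps)$ strainer, then $\int_{B(p,r/2)}\Scal\le C$.
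\end{prop}

\begin{proof}
We take $\eps=\eps(n)$ small, $r=\eps/100$ and $U=B(p,\eps/2)$. Put $u_i=u_{a_i,k}$ and $w_i=u_{b_i,k}$. By \eqref{eq:frame}, the sets $\log_xa_i$ and $\log_xb_i$ have diameter at most $C\sqrt\eps$ for $x\in\overline U$. So by Lemmas \ref{lem:smooth} and \ref{lem:frame} and by \eqref{eq:mass}, we can fix $k$ so large that
\begin{gather}
|\nabla u_i+\nabla w_i|+|\ip{\nabla u_i}{\nabla u_j}-\delta_{ij}|\le C\sqrt\eps\quad\text{on }U,\label{eq:A1}\\
\int_U(n-\Delta u_i)+\int_U(n-\Delta w_i)\le C.\label{eq:A2}
\end{gather}
Define
\[
f_i=u_i+\frac1n\sum_{j=1}^mw_j,\qquad\bar f_i=w_i+\frac1n\sum_{j=1}^mu_j.
\]
These functions have $\Hess\le2g$, and $|\nabla(f_i+\bar f_i)|\le C\sqrt\eps$. Let $J$ be the $m\times m$ matrix with all entries $1$. The Gram matrix $G$ of the $\nabla f_i$ is within $C\sqrt\eps$ of $(I-J/n)^2$. The inverse of the latter matrix is $(I+J/2)^2$, whose entries are all at least $1$. So for small $\eps$, the entries $G^{ij}$ of $G^{-1}$ and the determinant satisfy
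\[
0\le G^{ij}\le C,\qquad C^{-1}\le\det G\le C.
\]
In particular, $f=(f_1,\dots,f_m):U\to\bR^m$ is a submersion. Let $K$ be the Gauss curvature of its fibers, and let $\sigma\ge0$ be the sectional curvature of $M$ on the plane $\ker df$.

\textbf{Step 1. Curvature of the fibers.}
Put $h=\sum_i(2n-\Delta f_i)\ge0$. By \eqref{eq:A2}, $\int_Uh\le C$. Write the restriction of $\Hess f_i$ to $\ker df$ as $H_i=2I-A_i$, so that $A_i\ge0$ and $\tr A_i\le h$. Since $\ip{A_i}{A_j}\le\tr A_i\tr A_j$, the Gauss equation gives
\[
2(K-\sigma)=\sum_{i,j}G^{ij}\big(\tr H_i\tr H_j-\ip{H_i}{H_j}\big)\ge-2\sum_{i,j}G^{ij}(\tr A_i+\tr A_j).
\]
Therefore
\begin{equation}\label{eq:Gauss}
K_-\le Ch,\qquad\sigma\le K_++Ch.
\end{equation}

\textbf{Step 2. Distances in a fiber $F$.}
Let $z\ne y$ lie in $F\cap B(p,3r)$, put $\ell=|zy|$, and let $\zeta$ be the unit direction at $z$ of a minimizing geodesic to $y$. The Hessian bounds give
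\begin{align*}
0=f_i(y)-f_i(z)&\le\ell\ip{\nabla f_i}\zeta+\ell^2,\\
-C\sqrt\eps\,\ell\le\bar f_i(y)-\bar f_i(z)&\le\ell\ip{\nabla\bar f_i}\zeta+\ell^2.
\end{align*}
Hence $|\ip{\nabla f_i}\zeta|\le C\sqrt\eps$, so $\zeta$ is almost tangent to $F$. For small $\eps$, we can thus move $z$ in $F$ at unit speed so that $|zy|$ decreases at a rate greater than $\frac12$.

Now let $x,y\in F\cap B(p,r)$, and let $d_F$ be the intrinsic distance of $F$. The closed $d_F$-ball of radius $8r$ about $x$ lies in $B(p,9r)$, so it is compact. Minimize $\frac12d_F(x,z)+|zy|$ over $z$ in this ball. The minimum is at most $|xy|<2r$, so a minimum point satisfies $d_F(x,z)<4r$ and $z\in B(p,3r)$. By the previous paragraph, $z=y$. Thus $d_F(x,y)<4r$.

\textbf{Step 3. Integration.}
By Step 2, Lemma \ref{lem:surface} with $\rho=4r$, and \eqref{eq:Gauss}, every fiber satisfies
\[
\int_{F\cap B(p,r)}\sigma\le8\pi+C\int_Fh.
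\]
Integrate this over the set of values $f(B(p,r))$, which has measure at most $C$. The coarea formula gives $\int_{B(p,r)}\sigma\le C$.

The vectors $\sum_j(I+J/2)_{ij}\nabla f_j$ are within $C\sqrt\eps$ of $\nabla u_i$. So at each point, $(\ker df)^\perp$ has an orthonormal basis $\nu_1,\dots,\nu_m$ with $|\nu_i-\nabla u_i|\le C\sqrt\eps$. Since $\sec\ge0$, \eqref{eq:A1} gives
\[
\Scal\le2\sigma+2\sum_i\Ric(\nu_i,\nu_i)\le2\sigma-2\sum_i\Ric(\nabla u_i,\nabla w_i)+C\sqrt\eps\,\Scal.
\]
For small $\eps$ the last term is absorbed by the left side. Multiply by $\varphi(x)=\max\{2-2|px|/r,0\}$, integrate, and use \eqref{eq:parts} and \eqref{eq:A2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:Pet}}]
Write $\Theta(x,s)=s^{2-n}\int_{B(x,s)}\Scal$. Suppose that there are manifolds $M_k$ with $Q_k=\Theta(p_k,R_k)\to\infty$. If $\Theta(x,s)>Q_k$ for some $x\in B(p_k,2R_k)$ and $s\le R_k/2$, replace $(p_k,R_k)$ by $(x,s)$, and repeat. This stops, because the centers stay in a compact set, on which $\Theta(x,s)\to0$ uniformly as $s\to0$. After scaling, we have $R_k=1$ and
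\begin{equation}\label{eq:pick}
\int_{B(x,s)}\Scal\le Q_ks^{n-2}\qquad\text{for }x\in B(p_k,2),\ s\le\tfrac12.
\end{equation}
A subsequence of $(M_k,p_k)$ converges to an Alexandrov space $(X,p)$ of dimension at most $n$. Let $Z$ be the set of points of $\overline{B(p,1)}$ whose tangent cone does not split off $\bR^{n-2}$. By (a), $Z$ is covered by balls $B(z_j,s_j)$ with $z_j\in Z$, $s_j\le\frac14$ and $\sum_j(2s_j)^{n-2}\le\frac12$.

Let $x\in\overline{B(p,1)}\setminus Z$, and let $x_k\in M_k$ converge to $x$. For some $\lambda>0$, the point $x$ has an $(n-2,\eps/2)$ strainer in $\lambda X$. Then $x_k$ has an $(n-2,\eps)$ strainer in $\lambda M_k$ for large $k$. By Proposition \ref{prop:codim2}, there is $s_x>0$ such that $\int_{B(x_k,2s_x)}\Scal$ stays bounded as $k\to\infty$.

Finitely many of the balls $B(z_j,s_j)$ and $B(x,s_x)$ cover $\overline{B(p,1)}$. Lift their centers to $M_k$ and double their radii. For large $k$ the resulting balls cover $B(p_k,1)$. By \eqref{eq:pick}, $Q_k\le\frac12Q_k+O(1)$, which contradicts $Q_k\to\infty$.
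\end{proof}

\end{document}
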